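\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hag}{H_{\alpha,\Gamma}}
\newcommand{\la}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp strong coupling asymptotics for the whole discrete spectrum of an interaction supported by an open arc in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Schr\"odinger operator with a singular interaction of parameter $\alpha\to-\infty$ on an arc of length $L$ in $\R^3$. Put $\zeta=2\e^{-2\pi\alpha+\psi(1)}$. Assuming only that the curvature $\gamma$ is square integrable, we determine all negative eigenvalues up to an error which tends to zero uniformly in the index, and we show that their number is the integer part of $L\zeta/\pi+\frac12-\|\gamma\|^2/(24\pi\zeta)+o(\zeta^{-1})$. The regularity assumption cannot be relaxed in the interior of the arc. For a smooth arc each eigenvalue has a complete expansion in powers of $\zeta^{-1}$. Its first new term comes from the endpoints and never vanishes, so the exact order of the remainder in the Exner--Kondej formula is $\e^{2\pi\alpha}$.
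\end{abstract}

\section{Introduction}

A particle attracted to a curve by a zero-range force is the standard model of a leaky quantum wire. Its spectrum depends on the shape of the curve \cite{EI}, and the dependence becomes explicit when the attraction is strong. The low-lying eigenvalues are then described by the operator
\[
S=-\frac{\D^2}{\D s^2}-\frac14\gamma^2(s),
\]
where $\gamma$ is the curvature. This was proved for loops in $\R^2$ in \cite{EY} and for curves without endpoints in $\R^3$ in \cite{EK04}. Exner and Pankrashkin \cite{EP} treated planar arcs, where $S$ acquires Dirichlet conditions, and pointed out that the optimal remainder was unknown. Surfaces with a boundary and planar curves with corners are studied in \cite{DEKP} and \cite{BKP}.

The work closest to ours is that of Exner and Kondej \cite{EK16}. They consider a $C^4$ arc $\Gamma\subset\R^3$ with regular ends and a Frenet frame. With
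\[
\zeta=2\e^{-2\pi\alpha+\psi(1)},\qquad \xi_\alpha=-\zeta^2,
\]
where $\psi$ is the digamma function, they show that the $j$th eigenvalue ($j$ fixed) and the number $N_\alpha$ of negative eigenvalues of the Hamiltonian $\Hag$ satisfy
\begin{equation}\label{old}
\lambda_j(\Hag)=\xi_\alpha+\lambda_j(S)+\Oo(\zeta^{-1/2}),\qquad
N_\alpha=\frac{L\zeta}{\pi}+\Oo(\zeta^{1/2})
\end{equation}
as $\alpha\to-\infty$. We know of no later improvement for arcs. For loops, bounds on $N_\alpha$ which are exact for a circle are given in \cite{BFKLR}.

We replace both remainders in \eqref{old} by explicit terms, extend the first formula to every negative eigenvalue, and remove the assumptions on the ends and on the frame. We do not use tubular coordinates. Instead we analyze the Birman--Schwinger operator, which is a perturbation of $\ln(-\D^2/\D s^2+\kappa^2)$ restricted to an interval.

Several of our tools are borrowed. The Wiener--Hopf factor and the phase shift used below are special cases of those found by Kwa\'snicki \cite{Kw} for complete Bernstein functions of the Laplacian on a halfline. The corresponding eigenvalue asymptotics on an interval \cite{KKM} require a growth condition which excludes the logarithm; for Weyl asymptotics of the logarithmic Laplacian see \cite{LW}. We therefore adapt the Laplace transform method which Chigansky and Kleptsyna \cite{CK}, following Ukai, developed for fractional covariance operators. The complete expansion uses boundary layers in the manner of Vishik and Lyusternik.

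After the preliminaries, the results are stated in Sec.~\ref{s:main}. Secs.~\ref{s:seg}--\ref{s:ev} prove the uniform asymptotics, and Sec.~\ref{s:exp} proves the complete expansion.

\section{Preliminaries}

\subsection{Geometry of the interaction support}

Let $I=(0,L)$, and let $\Gamma:\bar I\to\R^3$ be injective and parametrized by arc length. Unless stated otherwise, $\Gamma\in W^{2,2}(I;\R^3)$. We put $T=\Gamma'$ and $\gamma=|T'|\in L^2(I)$. The operator $S$ is defined by its quadratic form on $W^{1,2}_0(I)$. Its eigenvalues $\mu_1<\mu_2<\dots$ are simple, and $\varphi_j$ denotes the real normalized eigenfunctions. As is classical for integrable potentials,
\begin{equation}\label{Delta}
\Delta_j:=\mu_j-\Big(\frac{\pi j}{L}\Big)^2\longrightarrow-\frac{\|\gamma\|^2}{4L}\qquad(j\to\infty).
\end{equation}
Norms without a subscript are $L^2$ norms. The positive constants $c,C$ never depend on $\kappa$, $\alpha$ or a varying eigenvalue index.

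For $s,t\in\bar I$ write $x=t-s$ and
\begin{equation}\label{delta}
\delta(s,t):=x^2-|\Gamma(t)-\Gamma(s)|^2=\frac12\int_s^t\!\!\int_s^t|T(a)-T(b)|^2\,\D a\,\D b .
\end{equation}
Since $\Gamma$ is $C^1$ and injective, $x^2-\delta\ge cx^2$. For $\kappa>0$ let $\Phi(v)=v^{-1/2}\e^{-\kappa\sqrt v}$ and
\begin{equation}\label{K}
K(s,t):=\Phi(x^2-\delta)-\Phi(x^2)=-\delta\int_0^1\Phi'(x^2-\tau\delta)\,\D\tau\ \ge0 .
\end{equation}
This kernel defines an operator $K$ in $L^2(I)$ which is bounded uniformly in $\kappa$. The same is true if $\Gamma$ is only $C^{1,\epsilon}$ for some $\epsilon>0$, since then $K\le C|x|^{2\epsilon-1}$.

\subsection{The Hamiltonian and the Birman--Schwinger principle}

Functions on $I$ are extended by zero. We write $D=-i\,\D/\D s$ and $\hat u(z)=\int\e^{-zs}u(s)\,\D s$. Let $A^0_\kappa$ be the self-adjoint operator in $L^2(I)$ with the form
\[
\frac1{2\pi}\int_\R\ln(p^2+\kappa^2)\,|\hat u(ip)|^2\,\D p,
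\]
defined on the set $\mathcal Q$ of those $u\in L^2(I)$ for which the integral is finite. Dilation and mollification show that $C_0^\infty(I)$ is a form core. We will use the formula
\begin{equation}\label{levy}
\ln(1+\kappa^{-2}D^2)u(s)=\int_\R\big(u(s)-u(t)\big)\frac{\e^{-\kappa|s-t|}}{|s-t|}\,\D t .
\end{equation}
Put $A_\kappa=A^0_\kappa-K$ and $G_\kappa u=\frac1{4\pi}\int_I\Phi(|\cdot-\Gamma(s)|^2)u(s)\,\D s$. The map $G_\kappa:L^2(I)\to L^2(\R^3)$ is bounded. Moreover $G_\kappa u\in W^{1,2}(\R^3)$ only for $u=0$, because $\Gamma$ has zero capacity. Comparing kernels gives
\begin{equation}\label{pseudo}
A_\kappa-A_{\kappa'}=4\pi(\kappa^2-\kappa'^2)\,G_\kappa^*G_{\kappa'} .
\end{equation}
Following Teta \cite{Te}, we define $\Hag$ by the form $\mathfrak h$ given on the functions $f=\phi+G_\kappa u$, with $\phi\in W^{1,2}(\R^3)$ and $u\in\mathcal Q$, by
\begin{equation}\label{form}
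\mathfrak h[f]+\kappa^2\|f\|^2=\|\nabla\phi\|^2+\kappa^2\|\phi\|^2+\frac1{4\pi}\big((A_\kappa-\ln\zeta^2)u,u\big).
\end{equation}
By \eqref{pseudo} and the resolvent identity, $\mathfrak h$ does not depend on $\kappa$. Taking $\kappa$ large shows that it is closed and semibounded, and that
\[
(\Hag+\kappa^2)^{-1}=(-\Delta+\kappa^2)^{-1}+4\pi\,G_\kappa(A_\kappa-\ln\zeta^2)^{-1}G_\kappa^* .
\]
For the curves of \cite{EK16} this is the operator studied there. Indeed, its Birman--Schwinger operator is the closure of
\[
4\pi Qu(s)=\int_I\frac{u(t)-u(s)}{|t-s|}\,\D t+u(s)\ln\big(4s(L-s)\big)+\int_I\Big(\Phi(x^2-\delta)-\frac1{|x|}\Big)u(t)\,\D t
\]
from $W^{1,2}(I)$, see \cite[Sec.~3]{EK08}, and \eqref{levy} gives $4\pi(Q-\alpha)=\ln\zeta^2-A_\kappa$.

The operator $A_\kappa$ has compact resolvent by Lemma~\ref{l:br} below. Its eigenvalues $\Lambda_1(\kappa)\le\Lambda_2(\kappa)\le\dots$ are continuous and nondecreasing in $\kappa$ by \eqref{pseudo}. By \eqref{form}, $\Hag+\kappa^2$ and $A_\kappa-\ln\zeta^2$ have the same number of negative eigenvalues. Hence
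\begin{equation}\label{BS}
N_\alpha=\sharp\{j:\Lambda_j(0+)<\ln\zeta^2\},\qquad
\lambda_j(\Hag)=-\kappa^2\ \Longrightarrow\ \e^{\Lambda_j(\kappa)}=\zeta^2 .
\end{equation}

\section{Main results and the proof scheme}\label{s:main}

Let $\D\nu(y)=\D y/(\pi^2+y^2)$, a probability measure on $\R$. Define
\[
\theta(v)=\int_\R\arcsin\frac{v}{\sqrt{1+\e^y}}\,\D\nu(y)\quad(0\le v\le1),\qquad
m(v)=1-4v^2+\frac83v^4 .
\]
The function $\theta$ is increasing, and the symmetry $y\to-y$ gives $\theta(1)=\pi/4$. We put $\theta(v)=\pi/4$ for $v>1$. Finally, let
\[
\ell:=\theta'(0)=\int_\R\frac{\D y}{(\pi^2+y^2)\sqrt{1+\e^y}}\approx0.595 .
\]

\begin{theorem}\label{t:unif}
Let $\Gamma\in W^{2,2}$, and let $p_j>0$ be the solution of
\[
p_jL+2\theta(p_j/\zeta)=\pi j .
\]
Then the following holds as $\alpha\to-\infty$.

\noindent(i) The number of negative eigenvalues is
\[
N_\alpha=\Big\lfloor\frac{L\zeta}{\pi}+\frac12-\frac{\|\gamma\|^2}{24\pi\zeta}+o(\zeta^{-1})\Big\rfloor .
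\]
(ii) Uniformly in $1\le j\le N_\alpha$,
\[
\lambda_j(\Hag)=\xi_\alpha+p_j^2+m(p_j/\zeta)\Big(\mu_j-\frac{\pi^2j^2}{L^2}\Big)+o(1).
\]
In particular, $\lambda_j(\Hag)-\xi_\alpha\to\mu_j$ for every fixed $j$.
\end{theorem}

\begin{theorem}\label{t:exp}
Let $\Gamma\in C^{n+2}(\bar I)$ with $n\ge1$, and fix $j$. There are real numbers $c_{j,i}$ such that
\[
\lambda_j(\Hag)=\xi_\alpha+\sum_{i=0}^{n-1}c_{j,i}\,\zeta^{-i}+\Oo(\zeta^{-n})\qquad(\alpha\to-\infty).
\]
Here $c_{j,0}=\mu_j$ and, for $n\ge2$,
\[
c_{j,1}=-\ell\,\big(\varphi_j'(0)^2+\varphi_j'(L)^2\big)<0 .
\]
\end{theorem}

\begin{proposition}\label{p:conv}
Let $\Gamma\in C^{1,\epsilon}(\bar I)$ for some $\epsilon>0$. If $\lambda_1(\Hag)-\xi_\alpha$ is bounded from below along some sequence $\alpha\to-\infty$, then $\Gamma\in W^{2,2}_{\rm loc}(I)$.
\end{proposition}

\begin{remark}
For the $C^4$ arcs of \cite{EK16}, the first remainder in \eqref{old} is thus $c_{j,1}\zeta^{-1}+\Oo(\zeta^{-2})$. To this order the arc behaves as if it were prolonged by $\ell/\zeta$ at each end. In the second formula of \eqref{old}, the limit points of $N_\alpha-L\zeta/\pi$ fill $[-\frac12,\frac12]$. Since $m(0)=1$ and $m(1)=-\frac13$, bending lowers the bottom of the discrete spectrum but raises its top. We do not claim a rate in Theorem~\ref{t:unif}(ii), nor that square integrability of $\gamma$ is necessary up to the endpoints.
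\end{remark}

\subsection{The proof scheme}

By \eqref{BS} we have to find $\Lambda_j(\kappa)$ when
\[
\la j:=j+\kappa
\]
is large. We proceed in three steps.

\noindent$\bullet$ A Wiener--Hopf factorization gives the eigenvalues and eigenfunctions of $A^0_\kappa$, uniformly in $j$ and $\kappa$.

\noindent$\bullet$ The operator $K$ is not small when $\kappa$ is bounded. However, its matrix elements in the eigenbasis of $A^0_\kappa$ are $\Oo(\la i^{-1}\la l^{-1})$. This suffices for first-order perturbation theory and yields Theorem~\ref{t:unif}.

\noindent$\bullet$ For fixed $j$ we construct quasimodes with boundary layers, which yields Theorem~\ref{t:exp}.

\section{The straight segment}\label{s:seg}

\subsection{Bracketing and factorization}

The first lemma is the analogue of a known comparison for fractional Laplacians, cf.~\cite{MN}.

\begin{lemma}\label{l:br}
The operator $A^0_\kappa$ has an orthonormal basis of real eigenfunctions $u_j$ with $u_j(L-s)=(-1)^{j+1}u_j(s)$. The eigenvalues are $\Lambda^0_j=\ln\eta_j^2$, where
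\[
\eta_j^2=\kappa^2+k_j^2,\qquad k_j>0,\qquad \pi(j-1)\le k_jL\le\pi j .
\]
\end{lemma}

\begin{proof}
For $\tau>0$, the variational formula for the inverse shows that the compression of $(D^2+\tau)^{-1}$ to $L^2(I)$ lies between the resolvents of the Dirichlet and Neumann Laplacians on $I$. Since $\ln(1+E/\kappa^2)=\int_{\kappa^2}^\infty(\tau^{-1}-(E+\tau)^{-1})\,\D\tau$, we get
\[
\ln(D^2_{\rm Neu}+\kappa^2)\le A^0_\kappa\le\ln(D^2_{\rm Dir}+\kappa^2).
\]
Now apply the minimax principle separately to even and odd functions. We have $k_j>0$ because the symbol exceeds $\ln\kappa^2$ almost everywhere.
\end{proof}

Given $k\ge0$, $\kappa>0$ and $\eta^2=k^2+\kappa^2$, put $r_y=(\kappa^2+\eta^2\e^y)^{1/2}$ and
\[
\Sigma(z)=\ln\frac{\kappa^2-z^2}{\eta^2},\qquad
M(z)=\exp\int_\R\ln\frac{z+r_y}{\sqrt{k^2+r_y^2}}\,\D\nu(y).
\]
The function $M$ is holomorphic and has no zeros in $\C\setminus(-\infty,-\kappa]$, and $M(\pm ik)=\e^{\pm i\theta(k/\eta)}$. Cauchy's formula in the plane slit along $(-\infty,0]$ gives
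\[
\frac1{w-1}-\frac1{w\ln w}=\int_\R\frac{\D\nu(y)}{w+\e^y}.
\]
Integrating from $1$ to $w=(\kappa^2-z^2)/\eta^2$, we obtain
\begin{equation}\label{WH}
M(z)M(-z)=\frac{w-1}{\ln w}=-\frac{z^2+k^2}{\eta^2\,\Sigma(z)} .
\end{equation}
From the definition, $|M(z)|\le1+|z|/\eta$ everywhere, and $|M(z)|\ge|M(i|z|)|$ for $\Re z\ge0$. Since $(w-1)/\ln w$ is increasing, \eqref{WH} implies
\begin{equation}\label{Mlow}
M(r_y)^2\ge\frac{\e^y-1}{y}\ge\frac{1+\e^y}{2+|y|}.
\end{equation}

\subsection{Eigenvalues and eigenfunctions}

\begin{proposition}\label{p:seg}
As $\la j\to\infty$ we have
\begin{equation}\label{quant}
k_jL+2\theta(k_j/\eta_j)=\pi j+o(\eta_j^{-1}).
\end{equation}
With a suitable choice of sign, $u_j=v_j+g_j$, where $v_j(s)=a_j\sin(k_js+\vartheta_j)$ and
\begin{equation}\label{shape}
a_j\to\sqrt{2/L},\qquad\vartheta_j-\theta(k_j/\eta_j)\to0,\qquad\|g_j\|_{L^1(I)}\le Ck_j\eta_j^{-2}.
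\end{equation}
If in addition $\kappa$ stays bounded, then $\eta_j\hat u_j(ip)\to0$ for each real $p\neq0$.
\end{proposition}

\begin{proof}
We drop the index $j$, put $\sigma=(-1)^{j+1}$, and fix the normalization of $u$ later. Note that $\eta\asymp\la j$. For $r>\kappa$ define $y=y(r)$ by $r=r_y$. We use the fact that in $L^2(\R_+)$ the operator with kernel $(r+r')^{-1}$ has norm $\pi$, and the Laplace transformation has norm $\sqrt\pi$.

\smallskip\noindent\emph{Step 1. The Laplace transform.}
The distribution $\ln((D^2+\kappa^2)/\eta^2)u$ on $\R$ vanishes in $I$. Outside $\bar I$ it is the $L^2$ function $-\int_\kappa^\infty\int_I\e^{-r|s-t|}u(t)\,\D t\,\D r$, by \eqref{levy}. It belongs to $W^{-1/4,2}(\R)$, so it has no part supported at the endpoints. Therefore
\begin{equation}\label{lap}
\Sigma(z)\hat u(z)=-\Psi(-z)-\sigma\e^{-zL}\Psi(z),\qquad
\Psi(z):=\int_\kappa^\infty\frac{\hat u(r)}{r+z}\,\D r .
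\end{equation}
This holds on the imaginary axis, and by continuation in the plane slit along $\pm[\kappa,\infty)$. Since $\hat u\in L^2(\R_+)$, we have $\Psi(z)=\Oo(|z|^{-1/2})$ for $\Re z\ge0$.

Put $Y=M\Psi$. For $\Re z>0$, formulae \eqref{WH} and \eqref{lap} give
\[
Y(-z)=\frac{z^2+k^2}{\eta^2M(z)}\Big(\hat u(z)+\sigma\e^{-zL}\frac{\Psi(z)}{\Sigma(z)}\Big).
\]
Hence $Y$ is bounded near $-\kappa$. At infinity it is $\Oo(|z|^{3/2})$, and it is $\Oo(|z|^{1/2})$ in the right halfplane. As $\Sigma(r+i0)=y-i\pi$, we also get $\Im Y(-r-i0)=\sigma\pi b(r)Y(r)$, where
\[
b(r):=\frac{(1+\e^y)\,\e^{-rL}}{M(r)^2(\pi^2+y^2)} .
\]
The function $W(z)=\int_\kappa^\infty b(r)Y(r)(r+z)^{-1}\D r$ has a bounded smooth density which decays exponentially together with its derivative. So $W$ is bounded at infinity and at most logarithmic at $-\kappa$. The difference $Y-\sigma W$ has no jump across the cut, and hence it is entire. By the growth bounds it is a real constant $Y_0$.

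\smallskip\noindent\emph{Step 2. The quantization condition.}
By \eqref{Mlow},
\[
b(r)\le\frac{2+|y|}{\pi^2+y^2}\,\e^{-rL}\le\frac{C\e^{-rL/2}}{\ln\eta},
\]
because either $y\le-\ln\eta$ or $r\ge\sqrt\eta$. From $Y=Y_0+\sigma W$ we get, in $L^2(\kappa,\infty)$,
\[
\|\sqrt b\,Y\|\le|Y_0|\,\|\sqrt b\|+\pi\|b\|_\infty\|\sqrt b\,Y\| .
\]
For large $\eta$ this forces $Y_0\ne0$, and we normalize $u$ by $Y_0=1$. Then the $L^1$ and $L^2$ norms of $bY$ are $\Oo(1/\ln\eta)$. Consequently
\begin{equation}\label{West}
\|W\|_{L^2(\R_+)}\le\frac C{\ln\eta},\qquad|W(ip)|\le\frac{C}{|\kappa+ip|\ln\eta}.
\end{equation}
Thus $\Psi(\pm ik)=|Y(ik)|\e^{\mp i\vartheta}$, where $|Y(ik)|\to1$ and $\vartheta=\theta(k/\eta)+o(\eta^{-1})$. Since $\Sigma(ik)=0$, formula \eqref{lap} gives $\e^{i(kL+2\vartheta)}=-\sigma$, that is, $kL+2\vartheta\in\pi j+2\pi\mathbb Z$. Lemma~\ref{l:br} and the bounds $0\le\theta\le\pi/4$ leave only $kL+2\vartheta=\pi j$. This proves \eqref{quant}. It also shows that $k\asymp j$.

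\smallskip\noindent\emph{Step 3. The eigenfunction.}
Solve \eqref{lap} for $\hat u$ and invert along $\Re z=\kappa/2$. For $s\in I$ we close the contour to the left in the term with $\Psi(-z)$, and to the right in the other one. Jordan's lemma applies, since $\Psi(\mp z)/\Sigma(z)\to0$ in the respective halfplanes. The poles $\pm ik$ and the two cuts give
\[
u(s)=\frac{\eta^2|Y(ik)|}{k}\sin(ks+\vartheta)-F(s)-\sigma F(L-s),
\]
where
\[
F(s)=\int_\kappa^\infty\e^{-rs}f(r)Y(r)\,\D r,\qquad
f(r):=\frac1{M(r)(\pi^2+y^2)}\le\frac{C}{(1+\e^y)^{1/2}(1+|y|)^{3/2}} .
\]
As $\D r/r\le\D y/2$, we have $\int_\kappa^\infty f\,\D r/r\le C$. Moreover,
\[
\|f\|^2\le C\int_\kappa^\infty\frac{\eta^2\,\D r}{r^2+k^2}\le C\eta,\qquad\|fW\|\le C .
\]
Hence $\|F\|_{L^1(I)}\le C$ and $\|F\|\le C\eta^{1/2}$. Also $\|\sin(k\,\cdot+\vartheta)\|^2=L/2+(\sin2\vartheta)/2k$, which tends to $L/2$ because $\theta(v)\le\arcsin v$. So $\|u\|\sim\sqrt{L/2}\,\eta^2/k$, and division by the norm gives \eqref{shape}.

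Finally, let $\kappa$ be bounded and fix $p\ne0$. Then $|\Sigma(ip)|\sim2\ln\eta$. By \eqref{WH} and \eqref{West}, $\Psi(\pm ip)=\Oo(\sqrt{\ln\eta})$. Thus \eqref{lap} gives $\hat u(ip)\to0$, while $\|u\|\asymp\eta$. This is the last claim.
\end{proof}

\section{Estimates for the operator $K$}\label{s:K}

\subsection{Oscillatory integrals}

Let $\Theta(s,t)=|\int_s^t\gamma|$. Let $\omega(d)$ be the supremum of $\int_J\gamma^2$ over intervals $J\subset I$ of length at most $2d$, so that $\omega(d)\to0$ as $d\to0$. The Schwarz and Hardy inequalities give
\begin{equation}\label{Theta}
\Theta^2\le|x|\,\omega(|x|/2),\qquad
\int\Theta(s,s+x)^2\D s\le x^2\|\gamma\|^2,\qquad
\int_{|x|\le2d}\frac{\Theta^2}{x^2}\,\D t\le8\omega(d).
\end{equation}
By \eqref{delta}, $\partial_t\delta=\int_s^t|T(t)-T(a)|^2\D a$ and $\partial_s\partial_t\delta=-|T(t)-T(s)|^2$. Hence, for $a,b\in\{0,1\}$,
\[
|\partial_s^a\partial_t^b\delta|\le\Theta^2|x|^{2-a-b},\qquad
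|\partial_s^a\partial_t^2\delta|\le2\gamma(t)\Theta|x|^{1-a}.
\]
We also have $|\Phi^{(i)}(v)|\le C_iv^{-i-1/2}\e^{-\kappa\sqrt v/2}$. Differentiating the last expression in \eqref{K}, we find for $a,b\in\{0,1\}$
\begin{equation}\label{Kder}
|\partial_s^a\partial_t^bK|\le\frac{C\Theta^2\e^{-c\kappa|x|}}{|x|^{1+a+b}},\qquad
|\partial_s\partial_t^2K|\le C\Big(\frac{\Theta^2}{x^4}+\frac{\gamma(t)\Theta}{|x|^3}\Big).
\end{equation}
Fix an even function $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The kernels $K^d=\chi(x/d)K$ satisfy \eqref{Kder} uniformly in $d$, and $K^L=K$. Write $e_p(s)=\e^{ips}$.

\begin{lemma}\label{l:osc}
For $p,q\in\R$ and $0<d'\le d\le L$ we have
\begin{align}
&\sup K^d\le C\omega(d),\qquad\|K^de_q\|_\infty\le\frac{C\omega(d)}{1+|q|+\kappa},\label{o1}\\
&\big|((K^d-K^{d'})e_q,e_p)\big|\le\frac{C}{|pq|}\Big(\omega(d)+\frac1{d'|q|}\Big)\qquad(pq\neq0),\label{o2}\\
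&|(Ke_q,e_p)|\le\frac{C}{(1+|p|+\kappa)(1+|q|+\kappa)}.\label{o3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Theta} and \eqref{Kder}, $K^d\le C\omega(d)\e^{-c\kappa|x|}$ and $\int|\partial_tK^d|\,\D t\le C\omega(d)$. Direct integration and one integration by parts give \eqref{o1}.

For \eqref{o2}, integrate by parts in $t$, then in $s$, and then in $t$ again. By the bounds just stated, the first two steps leave boundary terms $\Oo(\omega(d)/|pq|)$. The kernel vanishes for $|x|\le d'$. So by \eqref{Theta} and \eqref{Kder}, the third boundary term and the remaining double integral are both at most $C|p|^{-1}q^{-2}\int_{d'}^\infty x^{-2}\D x$.

For \eqref{o3} we may assume $|p|\le|q|$. We have
\begin{equation}\label{L1}
\int K(s,s+x)\,\D s\le C|x|\e^{-c\kappa|x|},\qquad
\int|\partial_tK|(s,s+x)\,\D s\le C\e^{-c\kappa|x|}.
\end{equation}
If $|q|\le1+\kappa$, the first inequality suffices. If $|p|\le1+\kappa<|q|$, integrate by parts once in $t$ and use the second. If $|p|>1+\kappa$, use \eqref{o2} with $d=L$ and $d'=\min(L,|q|^{-1})$, together with $\iint K^{d'}\le Cd'^2$.
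\end{proof}

\subsection{Matrix elements}

\begin{lemma}\label{l:mat}
The numbers $K_{il}=(Ku_i,u_l)$ have the following properties.

\noindent(i) $|K_{il}|\le C\la i^{-1}\la l^{-1}$ for all $i,l$ and all $\kappa>0$.

\noindent(ii) For fixed $i,l$ and $\kappa\to\infty$,
\[
\kappa^2K_{il}\to\frac1{2L}\int_I\gamma^2(s)\sin\frac{\pi is}L\,\sin\frac{\pi ls}L\,\D s .
\]
(iii) As $j\to\infty$, uniformly in $\kappa>0$,
\[
\eta_j^2K_{jj}=\frac{\|\gamma\|^2}{4L}\,m(k_j/\eta_j)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{shape}, $u_i=v_i+g_i$ with $\|g_i\|_{L^1}\le C/\la i$. For bounded $\la i$ this holds trivially with $v_i=0$. Claim (i) now follows from \eqref{o1} and \eqref{o3}.

For the other claims we need a scaling limit. By \eqref{delta} and the continuity of translations in $L^2$,
\[
x^{-4}\delta(s,s+x)\to\frac{\gamma(s)^2}2\int_0^1\!\!\int_0^1(a-b)^2\,\D a\,\D b=\frac{\gamma(s)^2}{12}\quad\text{in }L^1(\D s)
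\]
as $x\to0$. Also $\delta/x^2\to0$ uniformly, and $-2\Phi'(x^2)=(1+\kappa|x|)\e^{-\kappa|x|}|x|^{-3}$. So if $\eta\to\infty$ and $\kappa/\eta\to\cos\beta$ with $\beta\in[0,\pi/2]$, then for each $X\ne0$
\begin{equation}\label{scal}
\eta K(s,s+X/\eta)\to\gamma(s)^2\mathcal K_\beta(X)\quad\text{in }L^1(\D s),
\end{equation}
where $\mathcal K_\beta(X)=\frac1{24}|X|(1+|X|\cos\beta)\e^{-|X|\cos\beta}$. By \eqref{L1} the $L^1$ norms are at most $C|X|\e^{-c\kappa|X|/\eta}$. Further,
\begin{equation}\label{FT}
\begin{aligned}
\lim_{R\to\infty}\int_\R\chi(X/R)\,\mathcal K_\beta(X)\cos(X\sin\beta)\,\D X
&=\frac1{12}\Re\big(\e^{-2i\beta}+2\cos\beta\,\e^{-3i\beta}\big)\\
&=\frac14m(\sin\beta).
\end{aligned}
\end{equation}
For $\beta=\pi/2$ this is seen by integrating by parts three times.

In (ii) we have $\|g_i\|_{L^1}=\Oo(\kappa^{-2})$, so the terms containing $g_i$ or $g_l$ are $\Oo(\kappa^{-3})$. Moreover $v_i\to\sqrt{2/L}\sin(\pi is/L)$ uniformly. The claim follows from \eqref{scal} with $\eta=\kappa$, dominated convergence, and $\int\mathcal K_0=\frac14$.

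For (iii) we drop the index $j$. It suffices to consider sequences along which $j\to\infty$, $k/\eta\to\sin\beta$ and $\kappa\to\kappa_0\in[0,\infty]$. Fix a small $d$ and a large $R$, put $d'=R/\eta$, and split
\[
K=(K-K^d)+(K^d-K^{d'})+K^{d'} .
\]

\smallskip\noindent\emph{The far part.} The primitive $P(s)=\int_0^su$ satisfies $|P|\le C/k$. Integration by parts in both variables turns $((K-K^d)u,u)$ into a quadratic expression in $(P(L),P)$. Its coefficients are the continuous functions $\partial_s^a\partial_t^b(K-K^d)$ with $a,b\le1$.

If $\kappa_0=\infty$, the expression is at most $C_d\e^{-c\kappa d}k^{-2}=o(\eta^{-2})$. If $\kappa_0<\infty$, the coefficients converge uniformly and $\eta P$ is bounded. Since $\hat u(ip)=P(L)\e^{-ipL}+ip\int_I\e^{-ips}P(s)\,\D s$, the last claim of Proposition~\ref{p:seg} shows that $0$ is the only weak limit point of $(\eta P(L),\eta P)$ in $\C\oplus L^2(I)$. By compactness of the integral operator, the expression is again $o(\eta^{-2})$.

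\smallskip\noindent\emph{The intermediate part.} By \eqref{o1}, $|(K^du,u)-(K^dv,v)|\le C\omega(d)\eta^{-2}$. Next,
\[
|((K^d-K^{d'})v,v)|\le C\big(\omega(d)+R^{-1}\big)\eta^{-2}.
\]
This follows from \eqref{o2} when $k\ge\kappa$, and from \eqref{L1} when $\kappa\ge k$.

\smallskip\noindent\emph{The near part.} We have
\[
v(s)v(s+X/\eta)=\tfrac12a^2\big[\cos(kX/\eta)-\cos(2ks+2\vartheta+kX/\eta)\big].
\]
Since $k\to\infty$, the limit \eqref{scal} and the Riemann--Lebesgue lemma give
\[
\eta^2(K^{d'}v,v)\to\frac{\|\gamma\|^2}L\int_\R\chi(X/R)\,\mathcal K_\beta(X)\cos(X\sin\beta)\,\D X .
\]
Letting $R\to\infty$ and $d\to0$ and using \eqref{FT}, we obtain (iii).
\end{proof}

\section{Eigenvalues of $A_\kappa$ and of $\Hag$}\label{s:ev}

\subsection{Perturbation theory}

\begin{proposition}\label{p:A}
As $\la j\to\infty$,
\begin{equation}\label{Aas}
\e^{\Lambda_j(\kappa)}=\eta_j^2+m(k_j/\eta_j)\,\Delta_j+o(1).
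\end{equation}
\end{proposition}

\begin{proof}
By passing to subsequences, it is enough to treat two cases.

\smallskip\noindent\emph{Case 1: $j$ is fixed and $\kappa\to\infty$.}
In the basis $(u_l)$, the operator $\kappa^2(A_\kappa-\ln\kappa^2)$ is the matrix $\mathsf d-\kappa^2(K_{il})$ in $\ell^2(\mathbb N)$. Here $\mathsf d$ is diagonal with increasing entries
\[
\mathsf d_l=\kappa^2\ln(1+k_l^2/\kappa^2)\ge c\kappa^2l^2\la l^{-2},\qquad\mathsf d_l\to(\pi l/L)^2 .
\]
So for $E>0$ the matrix $\mathsf r=(\mathsf d+E)^{-1/2}$ converges in norm. By Lemma~\ref{l:mat}(i),(ii), the entries of $\mathsf b=\kappa^2\mathsf r(K_{il})\mathsf r$ converge and are bounded by $C/(il)$. Hence $\mathsf b$ converges in Hilbert--Schmidt norm, and the limit has norm below $\frac12$ if $E$ is large. The resolvents $\mathsf r(1-\mathsf b)^{-1}\mathsf r$ thus converge in norm to $(S+E)^{-1}$, written in the sine basis. Therefore
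\begin{equation}\label{fixed}
\kappa^2\big(\Lambda_j(\kappa)-\ln\kappa^2\big)\to\mu_j,
\end{equation}
which is \eqref{Aas} in this case.

\smallskip\noindent\emph{Case 2: $j\to\infty$.}
Lemma~\ref{l:br} for $|l-j|\ge2$, and \eqref{quant} for $|l-j|=1$, give $|k_l-k_j|\ge c|l-j|$. Hence
\begin{equation}\label{gap}
|\Lambda^0_l-\Lambda^0_j|\ge\frac{c\,|l^2-j^2|}{\max(\la l,\la j)^2}.
\end{equation}
In particular, $\Lambda_j^0$ is separated from the other eigenvalues by $cj\la j^{-2}$. We claim that
\[
\varepsilon_j:=\sum_{l\ne j}\frac1{\la l^2\,|\Lambda^0_l-\Lambda^0_j|}\le\frac C{\ln j}.
\]
By \eqref{gap}, the terms with $\la l\ge j^{-1/4}\la j$ contribute at most
\[
Cj^{1/2}\sum_{l\ne j}|l^2-j^2|^{-1}\le Cj^{-1/2}\ln j .
\]
In the other terms $\Lambda_j^0-\Lambda_l^0\ge\frac12\ln j-C$, and the claim follows.

Fix a large $C_1$ and let $|E-\Lambda^0_j|\le C_1\la j^{-2}$. Let $\Pi$ be the projection onto $u_j^\perp$, and put $\mathsf r=|A^0_\kappa-E|^{-1/2}$ on that subspace. By Lemma~\ref{l:mat}(i),
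\[
\|\mathsf r\,\Pi K\Pi\,\mathsf r\|_{\rm HS}\le C\varepsilon_j,\qquad
\|\mathsf r\,\Pi Ku_j\|^2\le C\varepsilon_j\la j^{-2}.
\]
For large $j$, the compression of $A_\kappa-E$ to $u_j^\perp$ is therefore invertible and has exactly $j-1$ negative eigenvalues. Its Schur complement is the number
\[
\Lambda^0_j-K_{jj}-E+\Oo(\varepsilon_j\la j^{-2}).
\]
The operator $A_\kappa-E$ has $j$ negative eigenvalues if this number is negative, and $j-1$ otherwise. Thus $\Lambda_j=\Lambda^0_j-K_{jj}+o(\la j^{-2})$. Exponentiating and using Lemma~\ref{l:mat}(iii) and \eqref{Delta}, we get \eqref{Aas}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:unif}}

(i) The error terms in \eqref{quant} and \eqref{Aas} are uniform in $\kappa$, so we may let $\kappa\to0$. With $\theta(1)=\pi/4$, $m(1)=-\frac13$ and \eqref{Delta}, we find
\[
\zeta_j^2:=\e^{\Lambda_j(0+)}=\frac{\pi^2}{L^2}\Big(j-\frac12\Big)^2+\frac{\|\gamma\|^2}{12L}+o(1)\qquad(j\to\infty).
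\]
Equivalently, $L\zeta_j/\pi+\frac12-\|\gamma\|^2/(24\pi\zeta_j)=j+o(j^{-1})$. By \eqref{BS}, $N_\alpha=j$ for $\zeta_j<\zeta\le\zeta_{j+1}$, and (i) follows.

(ii) Let $\lambda_j(\Hag)=-\kappa^2$. Then
\[
\ln\zeta^2=\Lambda_j(\kappa)\le2\ln\la j+C,
\]
so $\la j\to\infty$ uniformly in $j\le N_\alpha$. Now \eqref{Aas} gives $\eta_j^2=\zeta^2+\Oo(1)$ and
\[
\lambda_j(\Hag)=k_j^2-\eta_j^2=\xi_\alpha+k_j^2+m(k_j/\eta_j)\Delta_j+o(1).
\]
It remains to replace $k_j$ by $p_j$. By dominated convergence,
\[
\theta'(v)=\int_\R(1+\e^y-v^2)^{-1/2}\D\nu(y)=o\big((1-v)^{-1/2}\big)\qquad(v\uparrow1).
\]
Hence $|\theta(v)-\theta(v')|=o(|v-v'|^{1/2})$ uniformly as $|v-v'|\to0$. Since $k_j/\eta_j-k_j/\zeta=\Oo(\zeta^{-2})$, relation \eqref{quant} becomes
\[
k_jL+2\theta(k_j/\zeta)=\pi j+o(\zeta^{-1}).
\]
As $\theta$ is nondecreasing, $k_j-p_j=o(\zeta^{-1})$. Thus $k_j^2-p_j^2=o(1)$ and $m(k_j/\eta_j)-m(p_j/\zeta)=o(1)$. \qed

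\subsection{Proof of Proposition~\ref{p:conv}}

Suppose $\lambda_1(\Hag)\ge-\zeta^2-C_0$ with $C_0>0$, and put $\kappa^2=\zeta^2+C_0$. By \eqref{form}, $A_\kappa\ge\ln\zeta^2\ge\ln\kappa^2-C\kappa^{-2}$. Take $0\le u\in C_0^\infty(I)$ equal to $1$ near a compact interval $J\subset I$. Since
\[
(A^0_\kappa u,u)\le\ln\kappa^2\,\|u\|^2+\kappa^{-2}\|u'\|^2,
\]
the quantity $\kappa^2(Ku,u)$ is bounded along the sequence.

We have $K\ge0$ everywhere. By convexity of $\Phi$, also $K\ge c\kappa^3\delta$ for $|x|\le\kappa^{-1}$. Insert \eqref{delta} and integrate over $s$ and $t$ first. This gives
\[
\kappa^3\iint_{a,b\in J,\ |a-b|<1/(3\kappa)}|T(a)-T(b)|^2\,\D a\,\D b\le C .
\]
On compact subsets of the interior of $J$, the left side controls the squared $L^2$ norm of the derivative of $T$ mollified at scale $1/(3\kappa)$. Hence $T\in W^{1,2}_{\rm loc}(I)$. This last step is the Bourgain--Brezis--Mironescu criterion. \qed

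\section{The complete expansion}\label{s:exp}

\subsection{A halfline problem}

Let $\mathcal T_0=\ln(1+D^2)$ on $\R$, in the variable $X$, and let $1_-$ be the indicator function of $(-\infty,0)$. Let $\mathcal E$ be the set of functions $f$ on $\R_+$ with $\e^{aX}f\in L^2$ for some $a>0$. Let $\mathcal E_1$ consist of those $V\in\mathcal E$ for which, in addition, $\int\ln(2+p^2)|\hat V(-a+ip)|^2\D p<\infty$ for some such $a$.

\begin{lemma}\label{l:half}
For every real $f\in\mathcal E$ there are a real $V\in\mathcal E_1$ and $b\in\R$ such that $\mathcal T_0(V-b1_-)=f$ on $\R_+$. Moreover, there is a real $V_*\in\mathcal E_1$ such that $\mathcal T_0\big(V_*-(X+\ell)1_-\big)=0$ on $\R_+$.
\end{lemma}

\begin{proof}
Take $k=0$ and $\kappa=\eta=1$ in \eqref{WH}. Then
\[
\Sigma(z)=-\frac{z^2}{M(z)M(-z)},\qquad M(0)=1,\qquad M'(0)=\ell .
\]
Fix a small $a\in(0,1)$. For $\Re z\ge-a$ we have $|z+r_y|\asymp|i|z|+r_y|$, and hence $|M(z)|\asymp(1+|z|)/\sqrt{\ln(2+|z|)}$. On the line $\Re z=-a$, the operator $\mathcal T_0$ multiplies Laplace transforms by $\Sigma$. The transforms of $-1_-$ and $-X1_-$ there are $z^{-1}$ and $z^{-2}$.

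On this line, decompose the $L^2$ function $-M(-z)\hat f(z)/z$ as $R_++R_-$, with $R_\pm$ in the Hardy spaces of the right and left halfplanes. Put
\[
b=R_+(0),\qquad\hat V(z)=\frac{M(z)R_+(z)-b}{z}.
\]
By the Paley--Wiener theorem and the bound on $M$, we have $V\in\mathcal E_1$. The transform of $\mathcal T_0(V-b1_-)$ is
\[
\frac{\Sigma(z)M(z)R_+(z)}z=\hat f(z)+\frac{zR_-(z)}{M(-z)} .
\]
The last term, divided by $z-1$, lies in the Hardy space of the left halfplane. It therefore comes from a distribution supported in $(-\infty,0]$.

For the second claim take $\hat V_*(z)=(M(z)-1-\ell z)/z^2$, and argue in the same way with $\Sigma(z)M(z)/z^2=-1/M(-z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exp}}

Put $h=1/\kappa$. We construct a polynomial $E(h)=\sum_{i<n}E_ih^i$ with $E_0=\mu_j$, and a function $w$ with $\|w\|\to1$, such that
\begin{equation}\label{qm}
\big\|\big(A_\kappa-\ln\kappa^2-h^2E(h)\big)w\big\|=\Oo(h^{n+2}).
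\end{equation}

\smallskip\noindent\emph{Step 1. Expansion of the kernel.}
By \eqref{delta},
\[
q(s,t):=\frac\delta{x^4}=\frac12\int_0^1\!\!\int_0^1(a-b)^2\Big|\int_0^1\Gamma''\big(s+(b+\tau(a-b))x\big)\,\D\tau\Big|^2\D a\,\D b
\]
belongs to $C^n(\bar I^2)$. For $t=s+hX$ we have
\[
hK=\frac{\e^{-|X|\rho}}{|X|\rho}-\frac{\e^{-|X|}}{|X|},\qquad\rho=(1-h^2X^2q)^{1/2}\ge c .
\]
Taylor's formula, first in $h^2X^2q$ and then for $q(s,s+hX)$, gives
\[
hK(s,s+hX)=\sum_{i<n}h^{i+2}P_i(s,X)\e^{-|X|}+\Oo\big(h^{n+2}\e^{-c|X|}\big).
\]
Here $P_i$ is a polynomial in $X$ and $|X|$ with coefficients in $C^{n-i}(\bar I)$. Moreover $P_0\e^{-|X|}=\gamma^2\mathcal K_0(X)$, and $P_1$ is odd in $X$. By the Schur test, the remainder defines an operator of norm $\Oo(h^{n+2})$. So in \eqref{qm} we may replace the operator by
\[
\mathcal Bw(s)=\big(\ln(1+h^2D^2)-h^2E(h)\big)w(s)-\sum_{i<n}h^{i+2}\!\int_\R P_i(s,X)\e^{-|X|}w(s+hX)\,\D X .
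\]
This expression makes sense at $s\in I$ for functions $w$ defined on the whole line.

We look for $w$ in the form
\[
w(s)=1_I(s)U(s)+\chi(4s/L)\,V(s/h)+\chi\big(4(L-s)/L\big)\,\tilde V\big((L-s)/h\big),
\]
where $U=\sum_{l=0}^{n+1}h^lU_l$ with $U_l\in C_0^{n+2-l}(\R)$, and $V=\sum_{l=1}^{n+1}h^lV_l$ with $V_l\in\mathcal E_1$. The function $\tilde V$ has the same form as $V$. Then $w\in\mathcal Q$, and on $\R$ we have $w=U+Z+\tilde Z$, where
\[
Z(s)=\chi(4s/L)V(s/h)-1_-(s)U(s)
\]
and $\tilde Z$ is its analogue at the other end. We make $\mathcal BU$, $\mathcal BZ$ and $\mathcal B\tilde Z$ small separately.

\smallskip\noindent\emph{Step 2. The interior equations.}
By \eqref{levy} and Taylor's formula, uniformly on $I$,
\[
\mathcal BU_l=\sum_{0\le i<n-l}h^{i+2}(\mathcal D_i-E_i)U_l+\Oo(h^{n+2-l}).
\]
Here $\mathcal D_i$ is a differential operator of order at most $i+2$ with coefficients in $C^{n-i}(\bar I)$. We have $\mathcal D_0=D^2-\gamma^2/4$, and $\mathcal D_1=0$ by parity. Hence $\mathcal BU=\Oo(h^{n+2})$ provided that
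\begin{equation}\label{outer}
\sum_{i=0}^l(\mathcal D_i-E_i)U_{l-i}=0\quad\text{on }I,\qquad0\le l<n .
\end{equation}

\smallskip\noindent\emph{Step 3. The boundary equations.}
Pass to the variable $X=s/h$. Taylor's formula gives
\[
U(hX)=\sum_{l=0}^{n+1}h^l\big(U_l(0)+\pi_l(X)\big)+\Oo\big(h^{n+2}(1+|X|)^{n+2}\big),
\]
where $\pi_l(X)=\sum_{i=1}^lU_{l-i}^{(i)}(0)X^i/i!$. Put $V_0=0$ and $Z_l=V_l-(U_l(0)+\pi_l)1_-$.

Expanding the coefficients of the $P_i$ at $s=0$, we write
\[
\mathcal B=\mathcal T_0+\sum_{i=2}^{n+1}h^i\mathcal T_i+h^{n+2}\mathcal R_h .
\]
Each $\mathcal T_i$ with $i\ge2$ is the constant $-E_{i-2}$ plus an integral operator. The kernels of these integral operators and of $\mathcal R_h$ are bounded by $C(1+X)^C\e^{-|X-X'|/2}$ for $0<X<L/h$, uniformly in $h$. In particular, $\mathcal T_iZ_l\in\mathcal E$ on $\R_+$ for $i\ge2$. By \eqref{levy}, $\mathcal T_0$ maps a polynomially bounded function supported in $\R_-$ to an element of $\mathcal E$ on $\R_+$, with a norm controlled by the polynomial bound. We require
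\begin{equation}\label{inner}
\mathcal T_0\big(V_l-U_l(0)1_-\big)=\mathcal T_0(\pi_l1_-)-\sum_{i=2}^l\mathcal T_iZ_{l-i}\quad\text{on }\R_+,\qquad0\le l\le n+1 .
\end{equation}
Then all terms of $\mathcal BZ$ up to order $h^{n+1}$ cancel, and the remainders are $\Oo(h^{n+2})$ in $L^2(\D X)$.

The cutoff causes only an exponentially small error. Indeed, $V_l$ and $\mathcal T_0V_l$ belong to $\mathcal E$ on $\R_+$. By \eqref{levy}, the commutator of $\chi(4s/L)$ with $\ln(1+h^2D^2)$ has a kernel which is bounded by $C\e^{-|s-t|/h}$ and vanishes when $|s|,|t|\le L/4$. Thus $\|\mathcal BZ\|_{L^2(I)}=\Oo(h^{n+2})$. The other end is treated in the same way.

\smallskip\noindent\emph{Step 4. Solving the equations.}
For $l=0$ take $U_0=\varphi_j\in C^{n+2}(\bar I)$ and $E_0=\mu_j$. Let $l\ge1$, and suppose that everything of lower index is known. The right side of \eqref{inner} is then a known element of $\mathcal E$. Lemma~\ref{l:half} supplies $V_l$ and the value $U_l(0)$. The other end supplies $\tilde V_l$ and $U_l(L)$.

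If $l<n$, equation \eqref{outer} with these boundary values is an inhomogeneous Dirichlet problem for $\mathcal D_0-\mu_j$. Its right side lies in $C^{n-l}(\bar I)$ and contains the term $E_l\varphi_j$. Since $\mu_j$ is simple, the problem is solvable for exactly one $E_l$, and the solution lies in $C^{n+2-l}(\bar I)$. If $l\ge n$, let $U_l$ be the affine function with the prescribed boundary values. In both cases we extend $U_l$ to an element of $C_0^{n+2-l}(\R)$.

For $l=1$ we have $\pi_1=\varphi_j'(0)X$, and we choose $V_1=\varphi_j'(0)V_*$. This gives $U_1(0)=\ell\varphi_j'(0)$, and similarly $U_1(L)=-\ell\varphi_j'(L)$. For $n\ge2$, equation \eqref{outer} reads $(\mathcal D_0-\mu_j)U_1=E_1\varphi_j$. Green's formula yields
\[
E_1=\varphi_j'(L)U_1(L)-\varphi_j'(0)U_1(0)=-\ell\big(\varphi_j'(0)^2+\varphi_j'(L)^2\big).
\]
This number is negative, because $\varphi_j$ and $\varphi_j'$ cannot vanish at the same point.

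\smallskip\noindent\emph{Step 5. Conclusion.}
We have $w\in\mathcal Q$, and $\mathcal Bw\in L^2(I)$ in the sense of distributions. Since $C_0^\infty(I)$ is a form core, $w$ lies in the domain of $A_\kappa$, and \eqref{qm} holds. So $A_\kappa-\ln\kappa^2$ has an eigenvalue within $\Oo(h^{n+2})$ of $h^2E(h)$. By \eqref{fixed} and the simplicity of $\mu_j$, it is the $j$th one.

Now take $\kappa^2=-\lambda_j(\Hag)$ and put $\Omega=\lambda_j(\Hag)-\xi_\alpha=\zeta^2-\kappa^2$, which is bounded by Theorem~\ref{t:unif}. Then \eqref{BS} gives
\[
\Omega=h^{-2}\big(\e^{h^2E(h)}-1\big)+\Oo(h^n),\qquad h=\zeta^{-1}\big(1-\Omega\zeta^{-2}\big)^{-1/2}.
\]
Substituting these relations into each other finitely many times expands $\Omega$ in powers of $\zeta^{-1}$, with remainder $\Oo(\zeta^{-n})$. Since $h=\zeta^{-1}+\Oo(\zeta^{-3})$, the first two coefficients are $E_0$ and $E_1$. \qed

\end{document}
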